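# Exact Topological Phase Diagram and Chern Number Four in the Bilayer Spin-orbit Coupled Fermi Gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang *et al.* [arXiv:1702.04735] found numerically that a Fermi gas in a laser-coupled bilayer passes from a Fulde-Ferrell-Larkin-Ovchinnikov (FFLO) state to a topological superfluid with Chern number one at strong atom-light coupling. Here the topology of the layer-symmetric uniform superfluid is determined exactly in the full four-band model, for all coupling strengths and chemical potentials. Every gap closing is found in closed form, and the Chern number takes each magnitude from 0 to 4. The phase with Chern number four extends to arbitrarily high density and has no threshold in the atom-light coupling. Mean-field energy bounds show that FFLO order wins at fixed attraction and weak light coupling. At fixed light coupling and weak attraction, modulation on the recoil scale is excluded, and the optimal plane-wave state has the Chern number of the exact diagram.

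## I. Introduction

Chiral superfluids carry Majorana edge modes, whose net number is the Chern number $\mathcal C$ of the quasiparticle bands [2]. The usual route to them combines $s$-wave pairing, Rashba spin-orbit coupling (SOC) and a Zeeman field [3]. It gives $|\mathcal C|=1$, and only while the chemical potential lies in the Zeeman gap.

For cold atoms, Rashba SOC is the low-energy limit of a ring of laser-coupled states [4]. Su *et al.* [5] built such a ring from two spin states in two layers. Wang *et al.* [1] simulated fermions in this bilayer. They found FFLO pairing at weak and moderate atom-light coupling, and a $\mathcal C=1$ superfluid at couplings above about 1.5 recoil energies. Sun *et al.* [6] later studied finite-momentum pairing in the same geometry without the Raman transitions.

Higher Chern numbers are known in other models. Huang, Chan and Gong [7] obtained $\mathcal C=2$ for two Rashba layers in a Zeeman field, with transitions only at zero momentum. Values up to five occur in a three-component model [8]. Huang *et al.* [9] located the nodes of time-reversal-invariant bilayers by factorizing the Bogoliubov-de Gennes (BdG) determinant with the help of chiral symmetry. Poon and Liu [10] expressed the weak-pairing Chern number through Fermi-surface windings. To my knowledge, the topology of the ring-coupled bilayer has not been determined beyond the phase found in Ref. [1].

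This paper determines it at arbitrary pairing strength, although the model has no chiral symmetry in general. The BdG determinant turns out to be a sum of squares, which reveals gap closings at nonzero momentum and phases with $|\mathcal C|=2,3,4$. Neither strong lasers nor a finely placed chemical potential is required. The competition with FFLO order is then settled in two limits by energy estimates. All results are analytical and hold within pairing mean-field theory for an untrapped gas.

## II. The model and its band structure

### A. Hamiltonian

Set $\hbar=1$. The four states $|j\gamma\rangle$ have layer index $j=1,2$ and spin $\gamma=\uparrow,\downarrow$. In the gauge where the laser couplings are position independent, their energies are $(\mathbf k-\mathbf c_{j\gamma})^2/2m-\mu$, with

$$\mathbf c_{1\uparrow}=(0,\kappa),\quad \mathbf c_{1\downarrow}=(\kappa,0),\quad \mathbf c_{2\uparrow}=(-\kappa,0),\quad \mathbf c_{2\downarrow}=(0,-\kappa).$$

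Let $J>0$ be the tunneling amplitude, $\Omega>0$ the Raman coupling and $2\varphi$ the Raman phase difference between the layers. With Pauli matrices $\tau$ for layer and $\sigma$ for spin, the single-particle matrix in Appendix A of Ref. [1] is

$$h(\mathbf k)=\xi+p\tau_z+q\sigma_z+J\tau_x+a\sigma_x+b\tau_z\sigma_y . \tag{1}$$

Here $a=\Omega\cos\varphi$, $b=\Omega\sin\varphi$, and

$$p=-\frac{\kappa(k_x+k_y)}{2m},\qquad q=\frac{\kappa(k_x-k_y)}{2m},\qquad \xi=\frac{p^2+q^2}{2E_r}-\nu , \tag{2}$$

with $E_r=\kappa^2/2m$ and $\nu=\mu-E_r$. The map $\mathbf k\mapsto(p,q)$ preserves orientation. Opposite spins in the same layer attract through a contact interaction of strength $g>0$.

### B. Two-pseudospin form

The triples

$$\boldsymbol\alpha=(\sigma_x,\ \tau_z\sigma_y,\ \tau_z\sigma_z),\qquad \boldsymbol\beta=(\tau_x\sigma_x,\ \tau_y\sigma_x,\ \tau_z)$$

are two commuting sets of Pauli matrices. In terms of them, $h=h_e+h_o$ with

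$$h_e=\xi+J\alpha_1\beta_1+q\alpha_3\beta_3,\qquad h_o=a\alpha_1+b\alpha_2+p\beta_3 . \tag{3}$$

From now on $\boldsymbol\alpha$ and $\boldsymbol\beta$ are represented as standard Pauli matrices on the two factors of $\mathbb C^2\otimes\mathbb C^2$. Let $\theta$ be complex conjugation followed by $\alpha_2\beta_2$. It reverses both pseudospins, so

$$\tilde h\equiv h_e-h_o=\theta h\theta^{-1}.$$

There is also an inversion symmetry, $\beta_1h(\mathbf k)\beta_1=h(-\mathbf k)$. The eigenvalues and eigenvectors of $h$ are denoted by $E_n(\mathbf k)$ and $u_n(\mathbf k)$.

## III. Analysis of the paired states

### A. Method

Let $\Delta_j(\mathbf r)$ be the pair field in layer $j$, and put $\Delta_\pm=(\Delta_1\pm\Delta_2)/2$. In the Nambu basis $(\psi,i\sigma_y\psi^\dagger)$ the hole block is $-\sigma_yh^T(-\mathbf k)\sigma_y=-\tilde h$, where the transpose refers to the spin-layer basis. Fermi statistics requires this transpose, which is missing from the Raman phases in the hole blocks printed in Ref. [1]. The BdG operator is

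$$H=\begin{pmatrix}h&V\\V^\dagger&-\tilde h\end{pmatrix},\qquad V=\Delta_++\Delta_-\beta_3 . \tag{4}$$

As in Ref. [1], "uniform" refers to the gauge of Eq. (1). The Chern number $\mathcal C$ is the total for the negative-energy bands, with Berry connection $i\langle u|\nabla u\rangle$.

To compare periodic pair fields I use the zero-temperature grand potential per area, measured from the normal gas:

$$\mathcal E=\frac{2d^2}{g}-\frac14\operatorname{tr}\big(|H|-|H_0|\big),\qquad d^2=\langle|\Delta_+|^2+|\Delta_-|^2\rangle . \tag{5}$$

Here $H_0$ is $H$ at $V=0$, the trace is per unit area, and the brackets denote a spatial average.

In Eq. (5) the contact interaction has a fixed cutoff. Each field operator in the interaction carries a smooth, compactly supported factor $\zeta(|\mathbf k-\mathbf c_{j\gamma}|)\in[0,1]$, equal to one on a disc that contains all Fermi curves in its interior. Results 1 and 2 need no cutoff.

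Inversion makes the intraband pair amplitude at zero pair momentum

$$\langle u_n|V|\theta u_n\rangle=\Delta_+f_n,\qquad f_n=\langle u_n|\theta u_n\rangle . \tag{6}$$

The $\Delta_-$ term drops out because $\alpha_2\beta_1$ is an antisymmetric matrix. This singles out the uniform state $\Delta_1=\Delta_2=\Delta>0$, which is treated first.

### B. Results

**The exact phase diagram.** Define

$$\lambda=1-\frac{a^2}{J^2+\Delta^2},\qquad \nu_\pm=\sqrt{b^2+\big(J\pm\sqrt{a^2-\Delta^2}\big)^2},$$

$$\nu_0=\frac{J^2\lambda}{2E_r},\qquad \xi_0=\sqrt{b^2-\Delta^2\lambda}. \tag{7}$$

The inequality $\Delta^2\lambda<b^2$ is equivalent to $\Delta<\Delta_*$, where

$$2\Delta_*^2=\Omega^2-J^2+\sqrt{(\Omega^2-J^2)^2+4J^2b^2}. \tag{8}$$

**Result 1.** *Let $\sin2\varphi\ne0$. The uniform state is gapless in the following cases and in no others:*

1. *$\Delta\le|a|$ and $|\nu|\in\{\nu_+,\nu_-\}$. The gap closes at $\mathbf k=0$.*
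2. *$\lambda>0$, $\Delta\le\Delta_*$ and $\nu=\nu_0\pm\xi_0$. The gap closes at $p=0$, $q^2=J^2\lambda$.*
3. *$\Delta=\Delta_*$ and $\nu\ge\nu_0$. The gap closes at $\xi=0$, $q^2-p^2=J^2\lambda$.*

*At $\varphi=\pi/2$ the state is gapless exactly when $\Delta\le\Omega$ and $\nu\ge J^2/2E_r-\sqrt{\Omega^2-\Delta^2}$. It then has point nodes.*

**Result 2.** *Let $s=-\operatorname{sgn}(\sin2\varphi)\neq0$, and let $\Theta$ be the step function. In every gapped region,*

$$\boxed{\begin{aligned}\frac{\mathcal C}{s}={}&\Theta(|a|-\Delta)\sum_\pm\big[\Theta(\nu\pm\nu_+)-\operatorname{sgn}(\lambda)\,\Theta(\nu\pm\nu_-)\big]\\&+2\,\Theta(\lambda)\,\Theta(\Delta_*-\Delta)\sum_\pm\Theta(\nu-\nu_0\pm\xi_0).\end{aligned}} \tag{9}$$

*At gapped points with $\Delta=|a|$, $\lambda=0$ or $\Delta=\Delta_*$, the value follows by continuity.*

These results are proved in Appendices A and B. When $\lambda>0$, one has $\nu_0-\xi_0>-|b|\ge-\nu_-$. Equation (9) therefore takes exactly the values

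$$\mathcal C/s\in\{-1,0,1,2,3,4\}.$$

The phase found in Ref. [1] is the lowest window, $-\nu_+<\nu<-\nu_-$. For $J=\Omega\gg|a|,\Delta$, this window reduces to the Rashba criterion $h_z^2>\mu'^2+\Delta^2/2$, with $h_z^2=a^2/2$ and $\mu'=\nu+\sqrt2\,\Omega$. At the phase $\varphi=0.6\pi$ used there, Eq. (9) gives the reported value $\mathcal C=+1$.

Further phases appear as the filling rises. For $J=\Omega$, $\Delta<|a|$ and sufficiently small $\Omega/E_r$, the sequence is:

| Range of $\nu=\mu-E_r$ | $\mathcal C/s$ |
|---|---|
| $\nu<-\nu_+$ | 0 |
| $-\nu_+<\nu<-\nu_-$ | 1 |
| $-\nu_-<\nu<\nu_0-\xi_0$ | 0 |
| $\nu_0-\xi_0<\nu<\nu_0+\xi_0$ | 2 |
| $\nu_0+\xi_0<\nu<\nu_-$ | 4 |
| $\nu_-<\nu<\nu_+$ | 3 |
| $\nu>\nu_+$ | 4 |

The last row has no upper limit. For any $J$ and $\Omega$, Eq. (9) gives $|\mathcal C|=4$ at all sufficiently large $\mu$ if and only if $\Delta<\Delta_*$. For $J=\Omega$ this condition reads

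$$\Delta<\Omega\sqrt{|\sin\varphi|}. \tag{10}$$

The odd phases instead require $\Delta<\Omega|\cos\varphi|$. At $\varphi=0.6\pi$ the two limits are about $0.98\,\Omega$ and $0.31\,\Omega$. The new phase thus tolerates a pair field three times larger than the known one.

**Competition with the FFLO state.** Use recoil units, $\kappa=E_r=1$, and write $\Delta_\pm(\mathbf r)=\sum_{\mathbf K}\Delta_{\pm,\mathbf K}e^{i\mathbf K\cdot\mathbf r}$. Define

$$\rho=\sum_n\oint_{E_n=0}\frac{|f_n|^2\,dl}{(2\pi)^2|\nabla E_n|},\qquad \Delta_0=e^{-4/(g\rho)} . \tag{11}$$

**Result 3.**

*(a) Fix $\mu>0$ and $g>0$. If $J+\Omega$ is small enough, an FFLO state $\Delta_{1,2}=\Delta e^{\pm i\mathbf Q\cdot\mathbf r}$ with $\mathbf Q=(\kappa,\kappa)$ has lower energy than every uniform state.*

*(b) Fix any $J,\Omega>0$ and $\sin2\varphi\ne0$. Fix $\mu$ above the band minimum and outside a finite exceptional set. For small enough $g$, consider any periodic pair field whose energy does not exceed that of the best uniform state. Then $d$ lies between two constant multiples of $\Delta_0$, and for $2\le M\le1/\Delta_0$,*

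$$\langle|\Delta_-|^2\rangle=O(g\,d^2),\qquad \sum_{|\mathbf K|>M\Delta_0}|\Delta_{+,\mathbf K}|^2=O\!\left(\frac{d^2}{\ln M}\right). \tag{12}$$

*The constants do not depend on $g$, $M$ or the periodicity.*

*(c) If the field in (b) has a single pair momentum $\mathbf K$, with arbitrary complex amplitudes in the two layers, then $|\mathbf K|=O(\Delta_0^{5/4})$. The state is fully gapped, and its Chern number is given by Eq. (9) at $\Delta\to0$.*

The proof is in Appendices C and D. Part (b) covers Larkin-Ovchinnikov stripes and two-dimensional crystals, as well as the two-momentum state of part (a). Part (c) includes the best uniform state.

For example, take $\mu>E_r$ and some attraction $g$. Choose $J=\Omega\ll E_r$ small enough for part (a) and for the last row of the table, with $\mu$ nonexceptional. The gas then prefers FFLO order. When $g$ is reduced with the lasers unchanged, that order disappears, and the optimal plane-wave state has $|\mathcal C|=4$. Passing from FFLO to topological pairing therefore needs no minimum laser strength.

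## IV. Concluding remarks

The $\mathcal C=1$ superfluid of Ref. [1] is one window of a larger, exactly solvable diagram. The same laser scheme supports two, three or four chiral Majorana modes. The four-mode phase occupies an unbounded range of chemical potential.

Three limitations remain. First, at intermediate attraction Eq. (9) classifies the symmetric uniform state exactly, but I have not shown where that state is the global minimum. Second, Result 3 does not exclude superpositions of several pair momenta of order $\Delta_0$, that is, textures on the scale of the coherence length. Third, $\Delta_0$ is exponentially small in $1/(g\rho)$. The absence of a laser threshold is therefore a statement of principle, and locating the largest gap requires a numerical study.

## Appendix A: The BdG determinant and its zeros

Put

$$y=\xi^2-b^2,\quad Y=y+\Delta^2,\quad X=q^2-p^2,\quad W=J^2-a^2,$$

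$$w=Y+X+W,\qquad Z=yq^2+b^2p^2=yX+\xi^2p^2=\xi^2q^2-b^2X .$$

For $V=\Delta$, the block structure gives $\det H=\det(h\tilde h+\Delta^2)$. Expanding $h\tilde h=h_e^2-h_o^2+[h_o,h_e]$ yields

$$h\tilde h+\Delta^2=w+2\sum_{ij}G_{ij}\alpha_i\beta_j,\qquad G=\begin{pmatrix}J\xi&iJp&-ap+ibq\\0&-Jq&-bp-iaq\\-iJb&0&\xi q\end{pmatrix}.$$

For any $3\times3$ matrix $G$,

$$\det\Big(w+2\sum G_{ij}\alpha_i\beta_j\Big)=(w^2-4t)^2-64w\det G-64e_2, \tag{A1}$$

where $t=\sum G_{ij}^2$ and $e_2$ is the sum of the squared $2\times2$ minors. For diagonal $G$ this follows from the joint eigenvalues of the $\alpha_i\beta_i$, whose product is $-1$. Rotating the two pseudospins extends it to real $G$. Being a polynomial identity, it then holds for complex $G$.

The cross products of the rows $\mathbf r_i$ of $G$ are

$$\begin{aligned}\mathbf r_1\times\mathbf r_2&=J\big(ibX,\ \xi(bp+iaq),\ -J\xi q\big),\\ \mathbf r_2\times\mathbf r_3&=J\big(-\xi q^2,\ ib(bp+iaq),\ -iJbq\big),\\ \mathbf r_3\times\mathbf r_1&=J\big(-i\xi pq,\ yq-iabp,\ Jbp\big).\end{aligned}$$

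Hence $t=J^2y+WX+Z$, $\det G=-J^2Z$ and $e_2=J^2Z(w-\Delta^2)$. Equation (A1) becomes

$$\det H=F^2+64J^2\Delta^2Z,\qquad F=w^2-4(J^2y+WX+Z). \tag{A2}$$

A formula of this shape, with a perfect square in place of $Z$, appears for a chiral-symmetric model in Ref. [9]. Here $Z$ is indefinite, so more is needed. Rearranging $F$ gives

$$F=(Y+X-W)^2-4a^2Y+4J^2\Delta^2-4Z, \tag{A3}$$

$$F=(Y-X+W)^2+4\Delta^2X-4\xi^2p^2-4J^2y. \tag{A4}$$

Completing the square in Eq. (A2) in two ways then gives

$$\det H=(F-8J^2\Delta^2)^2+16J^2\Delta^2\big[(Y+X-W)^2-4a^2Y\big], \tag{A5}$$

$$\det H=(F+8J^2y)^2+16J^2\big[-y(Y-X+W)^2+4Y\xi^2p^2\big]. \tag{A6}$$

For every $y$, one of Eqs. (A2), (A5) and (A6) is a sum of nonnegative terms. Assume first that $ab\ne0$.

*Case $y\ge0$.* By Eq. (A2), a zero requires $F=p=yq^2=0$. If $y=0$, Eq. (A4) also forces $q=0$. At $p=q=0$,

$$F=(y+J^2+\Delta^2-a^2)^2-4J^2y .$$

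This vanishes exactly when $\Delta\le|a|$ and $y=(J\pm\sqrt{a^2-\Delta^2})^2$, that is, when $|\xi|=\nu_\pm$.

*Case $-\Delta^2<y<0$.* By Eq. (A6), a zero requires $X=Y+W$, $\xi p=0$ and $F=-8J^2y$. Equation (A4) turns the last condition into $\Delta^2X=-J^2y$. Thus $X=J^2\lambda$ and $y=-\Delta^2\lambda$, which needs $\lambda>0$. If $p=0$, then $q=\pm J\sqrt\lambda$ and $\xi=\pm\xi_0$. If $\xi=0$, then $\Delta=\Delta_*$.

*Case $y\le-\Delta^2$.* By Eq. (A5), a zero requires $Y=0$, $X=W$ and $F=8J^2\Delta^2$. But Eq. (A4) then gives $F=8J^2\Delta^2-4a^2\Delta^2-4\xi^2p^2$, which is smaller. There is no zero.

Inserting these zeros into Eq. (2) gives the three cases of Result 1.

For $a=0$, Eq. (A5) is a sum of squares for all $y$. By Eq. (A3), its zeros are given by $Y+X=J^2$ and $Z=-J^2\Delta^2$. Equivalently,

$$\xi^2=\frac{(\Omega^2-\Delta^2)(J^2+\Omega^2)}{q^2+\Omega^2},\qquad p^2=\frac{(q^2-J^2)(q^2+\Delta^2)}{q^2+\Omega^2}.$$

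Solutions require $\Delta\le\Omega$ and $q^2\ge J^2$. On the branch $\xi\ge0$, the quantity $\nu=(p^2+q^2)/2E_r-\xi$ increases with $q^2$ from $J^2/2E_r-\sqrt{\Omega^2-\Delta^2}$ to infinity. The other branch lies above it. On each branch $\nu$ is a nonconstant algebraic function of $q^2$, so the nodes are isolated. This completes Result 1.

## Appendix B: Evaluation of the Chern number

Regard $(p,q,\xi)$ as independent coordinates, and use the standard description of degeneracies as Berry monopoles [11]. The momentum plane is the paraboloid in Eq. (2). It closes to a sphere because the negative-energy subspace tends to the hole space at infinity.

For $\nu\to-\infty$ we have $h>0$. The pairing can then be removed without closing the gap, so $\mathcal C=0$. As $\nu$ rises, the paraboloid crosses each zero once. At an isolated zero, $\mathcal C$ jumps by the Berry flux through a small surrounding sphere, in units of $2\pi$. This charge cannot change while the zero stays isolated.

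*Zeros on the axis $p=q=0$.* Send $\Delta\to0$ at fixed $J$, $b$ and $a^2-\Delta^2$. These zeros neither move nor meet others, and the sign of $\lambda$ is unchanged. It is therefore enough to find their charges at small $\Delta$.

Near such a zero only one band is at low energy, and its BdG block is

$$\begin{pmatrix}E_n&\Delta f_n\\\Delta\bar f_n&-E_n\end{pmatrix}.$$

On a small fixed sphere this block has a gap of order $\Delta$. Interband terms shift it by $O(\Delta^2)$ and can be switched off. As $E_n$ changes from positive to negative, $\mathcal C$ jumps by minus the winding number of $\bar f_n$, as in the weak-pairing theory of Ref. [10]. If $u_n$ is viewed as a $2\times2$ array, then $\bar f_n=-2\det u_n$.

At $p=q=0$ the eigenvectors are $\chi\otimes|\eta\rangle$, where $\beta_1|\eta\rangle=\eta|\eta\rangle$, $\eta=\pm1$, and

$$h_\eta\chi=e\chi,\qquad h_\eta=(a+\eta J)\alpha_1+b\alpha_2 .$$

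The perturbation $(p+q\alpha_3)\beta_3$ adds $\delta\chi\otimes|-\eta\rangle$ at first order, with

$$\delta\chi=\frac{e+h_{-\eta}}{4\eta aJ}\,(p+q\alpha_3)\chi .$$

The vector $\chi'=\alpha_3\chi$ is orthogonal to $\chi$, so $\det u_n\propto\langle\chi'|\delta\chi\rangle$ to first order. Now use $h_{-\eta}=h_\eta-2\eta J\alpha_1$ together with

$$\langle\chi'|(e+h_\eta)=0,\qquad \langle\chi'|\alpha_1|\chi\rangle=\frac{ib}{e},\qquad \langle\chi'|\alpha_1|\chi'\rangle=-\frac{a+\eta J}{e}.$$

This gives

$$\bar f_n\propto(a+\eta J)q-ibp .$$

The charge is therefore $-\operatorname{sgn}[b(a+\eta J)]$. The zeros at $\xi=\pm\nu_+$ have $\eta=\operatorname{sgn}a$ and charge $s$. Those at $\xi=\pm\nu_-$ have $\eta=-\operatorname{sgn}a$ and charge $-s\operatorname{sgn}\lambda$.

*Zeros off the axis.* The zeros at $q=\pm J\sqrt\lambda$ with the same $\xi$ have equal charge $x$, because inversion acts as a rotation in $(p,q,\xi)$ space. Increase $|a|$ at fixed $J,b,\Delta$. These zeros stay isolated until $\lambda=0$, where they merge with the axial zero at $\xi=\pm|b|$.

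Just before the merger, the total charge in a small surrounding ball is $2x-s$. Just after it, the charge is $s$. Hence $x=s$.

Summing the charges crossed by the paraboloid gives Eq. (9).

## Appendix C: Geometry of the Fermi curves

Assume $ab\ne0$ and let $\Phi=\det h$. At $\Delta=0$ we have $\det H=\Phi^2$, so $\Phi=F|_{\Delta=0}$.

*The bands are simple.* At fixed $\Omega$, the phase $\varphi$ enters $\Phi$ only through the additive constant $4J^2b^2$. All roots in $\xi$ are real for $0\le b^2\le\Omega^2$. A multiple root at an interior value of $b^2$ would produce complex roots under a small shift of suitable sign, so none exists.

The bands are thus analytic and algebraic, and they have finitely many critical values. For all other $\mu$, the Fermi curves are finitely many regular closed analytic curves.

*The pair amplitude does not vanish.* Comparing the terms of order $\Delta^2$ in Eq. (A2) on a Fermi curve gives

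$$|f_n|^2=\frac{64J^2Z}{(\partial_\xi\Phi)^2}. \tag{C1}$$

On that curve, Eq. (A3) gives $4Z=(y+X-W)^2-4a^2y$. Together with $Z=yq^2+b^2p^2$, this shows that $Z=0$ only at $p=q=0$, or at $p=y=0$ with $q^2=W$. These points exclude finitely many further values of $\mu$. They are the $\Delta\to0$ phase boundaries of Result 1.

*There is no nesting.* For real $\mathbf K\ne0$, the function $\Phi(\mathbf k-\mathbf K)$ cannot vanish on an arc of a Fermi curve. If it did, the polynomials $\Phi(\mathbf k)$ and $\Phi(\mathbf k-\mathbf K)$ would share a factor, and hence an unbounded complex curve of zeros.

Write $z=k_x+ik_y$ and $z'=k_x-ik_y$, and regard the four centers $c_i$ as complex numbers. Both polynomials are real, so we may take a sequence of common zeros with $|z|\to\infty$. The diagonal entries of $h$ are

$$\epsilon_i=\frac{(z-c_i)(z'-\bar c_i)}{2m}-\mu .$$

By Gershgorin's theorem, $|\epsilon_i|\le J+\Omega$ for some $i$, which we fix along a subsequence. Then $z'\to\bar c_i$. Eliminating the other three states gives

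$$(z-c_i)(z'-\bar c_i)=2m\mu+\frac{4m^2\gamma_i}{z}+O(z^{-2}),\qquad \gamma_i=\sum_{l\ne i}\frac{|h_{il}|^2}{\bar c_i-\bar c_l}.$$

The four numbers

$$\gamma_i=\pm\frac{\Omega^2}{\kappa(1+i)}\pm\frac{J^2}{\kappa(1-i)}$$

are distinct, since each choice of signs occurs once. The same expansion for the translated polynomial requires an index $l$ with $c_l+K_x+iK_y=c_i$ and $\gamma_l=\gamma_i$. Thus $l=i$ and $\mathbf K=0$, a contradiction.

*A uniform consequence.* On a Fermi curve $\mathbf k(l)$, the function $\Phi(\mathbf k(l)-\mathbf K)/|\mathbf K|$ is analytic in $l$, in $|\mathbf K|$ and in the direction $\hat{\mathbf K}$. It never vanishes identically in $l$. This includes $|\mathbf K|=0$, where it equals $-\hat{\mathbf K}\cdot\nabla\Phi$.

Near each point, some $l$-derivative is therefore bounded away from zero. By compactness the logarithm of this function is integrable in $l$, uniformly for bounded $\mathbf K$. Since $|E_{n'}|\ge c|\Phi|$ on bounded sets, every band $n'$ satisfies

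$$\oint dl\,\ln_+\frac{|\mathbf K|}{|E_{n'}(\mathbf k(l)-\mathbf K)|}=O(1), \tag{C2}$$

where $\ln_+=\max(\ln,0)$.

## Appendix D: Comparison of energies

Throughout this appendix, $V$ includes the cutoff factors and $K=|\mathbf K|$.

### 1. Weak atom-light coupling

At $J=\Omega=0$ the layers decouple. Consider one layer with a plane-wave field of amplitude $\Delta$, whose momentum differs by $\mathbf K$ from $\pm\mathbf Q$. Its energy is

$$e(\Delta,\mathbf K)=\frac{\Delta^2}{g}-\int\!\frac{d^2k\,d\omega}{(2\pi)^3}\ln|1+v_+v_-|,\qquad v_\pm=\frac{\Delta\,\zeta(|\mathbf k\pm\mathbf K/2|)^2}{(\mathbf k\pm\mathbf K/2)^2/2m-\mu\mp i\omega}.$$

The inequality $|1+v_+v_-|^2\le(1+|v_+|^2)(1+|v_-|^2)$ gives $e(\Delta,\mathbf K)\ge e(\Delta,0)$. It is strict when $\Delta$ and $\mathbf K$ are both nonzero.

For $\mu>0$, the Cooper logarithm makes $\min_\Delta e(\Delta,0)$ negative. Both minima over $\Delta$ are attained, so $\min_\Delta e(\Delta,\mathbf Q)>\min_\Delta e(\Delta,0)$. A uniform field has mismatch $\mp\mathbf Q$ in the two layers. It therefore lies above the FFLO state by a fixed positive amount.

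Only a bounded momentum region contributes to Eq. (5). Turning on the lasers thus changes $\mathcal E$ by $O(J+\Omega)$, uniformly in the pair field. This proves Result 3(a).

### 2. A lower bound for every periodic field

The idea of bounding the BCS functional by a quadratic form is familiar from the linear criterion of Ref. [12]. Introduce an auxiliary temperature $T$ and the frequencies $\omega=(2\ell+1)\pi T$.

The free energy of $H$ lies below its ground-state energy. For $H_0$ the two differ by $O(T^2)$, because the Fermi curves are regular. Therefore

$$\mathcal E\ge\frac{2d^2}{g}-\frac T2\sum_\omega\ln\Big|\det\big[1+(\tilde h+i\omega)^{-1}V^\dagger(h-i\omega)^{-1}V\big]\Big|-O(T^2),$$

with the log-determinant taken per unit area.

Put $A=|h-i\omega|^{-1/2}V|\tilde h+i\omega|^{-1/2}$. The determinant equals $\det(1+U_1A^\dagger U_2A)$ with unitary $U_{1,2}$. Its modulus is at most $\exp\operatorname{tr}A^\dagger A$. Thus

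$$\mathcal E\ge\frac{2d^2}{g}-\frac12\sum_{\mathbf K}\Pi_T(\mathbf K)-O(T^2), \tag{D1}$$

$$\Pi_T(\mathbf K)=\sum_{nn'}\int\!\frac{d^2k}{(2\pi)^2}|V_{nn'}|^2S_T(x,x'),\qquad S_T(x,x')=T\sum_\omega\frac1{\sqrt{(\omega^2+x^2)(\omega^2+x'^2)}}.$$

Here $x=E_n(\mathbf k)$, $x'=E_{n'}(\mathbf k-\mathbf K)$ and $V_{nn'}=\langle u_n(\mathbf k)|V_{\mathbf K}|\theta u_{n'}(\mathbf k-\mathbf K)\rangle$.

Two elementary bounds on $S_T$ are needed:

$$S_T(x,x')=O\!\left(\frac{1+\ln|x'/x|}{|x'|}\right)\quad\text{for }|x|\le|x'|, \tag{D2}$$

$$\int_{-1}^1S_T(x,x-x_1)\,dx\le\ln_+\frac1{|x_1|+T}+O(1). \tag{D3}$$

The first follows by comparing the sum with an integral. For the second, use $S_T\le1/[2(|x|-|x_1|)]$ where $|x|>2(|x_1|+T)$. The remaining interval contributes $O(1)$, by Eq. (D2) if $|x_1|>T$ and by $S_T\le1/4T$ otherwise.

Let $d_{\mathbf K}^2=|\Delta_{+,\mathbf K}|^2+|\Delta_{-,\mathbf K}|^2$. Regions where both energies are bounded away from zero contribute $O(d_{\mathbf K}^2)$ to $\Pi_T$. Near a Fermi curve, use the coordinates $(l,x)$ and let $x'_0(l)$ be the value of $x'$ at $x=0$. Fix a small $K_0$.

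*Terms with $K\ge K_0$ or $n\ne n'$.* By symmetry it suffices to treat $|x|\le|x'|$. There $|x'|$ is comparable to $|x|+|x_0'|$, because $x'$ is Lipschitz in $x$. Equation (D2) bounds the $x$-integral by $O(1+\ln_+|x_0'|^{-1})$. For $K\ge K_0$ this is integrable in $l$ by Eq. (C2). For $K<K_0$ and $n\ne n'$, the value $x_0'$ stays away from zero. These terms contribute $O(d_{\mathbf K}^2)$.

*Terms with $K<K_0$ and $n=n'$.* Now $\partial x'/\partial x=1+O(K)$. Hence $|x'|\ge(1-O(K))|x-x_1|$, with $|x_1|$ comparable to $|x_0'|$. By Eq. (D3), the $x$-integral is at most

$$(1+O(K))\Big[\ln_+\frac1{K+T}+\ln_+\frac K{|x_0'|}+O(1)\Big].$$

By Eq. (6), the weight multiplying $S_T$ is

$$\frac{|\Delta_{+,\mathbf K}f_n|^2}{|\nabla E_n|}\bigg|_{x=0}+O\big((K+|x|)d_{\mathbf K}^2\big).$$

The corrections contribute $O(d_{\mathbf K}^2)$. Indeed, $K\ln(1/K)$ is bounded, and $|x|S_T$ is integrable by Eq. (D2).

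Combining both cases and using Eq. (C2),

$$\Pi_T(\mathbf K)\le\rho|\Delta_{+,\mathbf K}|^2\ln_+\frac1{K+T}+O(d_{\mathbf K}^2).$$

Now choose $T=d$ in Eq. (D1), and note that $2/g=(\rho/2)\ln(1/\Delta_0)$. For small $g$, fields with $d\ge1$ have positive energy. For $d<1$,

$$\frac{2\mathcal E}{\rho}\ge d^2\ln\frac d{\Delta_0}+\sum_{\mathbf K}|\Delta_{+,\mathbf K}|^2\ln\frac{\min(1,K+d)}d+\langle|\Delta_-|^2\rangle\ln\frac1d-O(d^2). \tag{D4}$$

For the symmetric uniform trial state, the two-band block of Appendix B gives

$$\operatorname{Tr}(|H|-|H_0|)=2\big(\sqrt{x^2+\Delta^2|f_n|^2}-|x|\big)+O(\Delta^2)$$

near a Fermi curve, and $O(\Delta^2)$ elsewhere. Integration yields

$$\mathcal E=\frac\rho2\Delta^2\ln\frac{\Delta}{\Delta_0}+O(\Delta^2).$$

The best uniform energy is therefore at most $-c\Delta_0^2$ for some $c>0$.

The second and third terms in Eq. (D4) are nonnegative. Any field with energy at most $-c\Delta_0^2$ must then have $d$ comparable to $\Delta_0$, and both terms must be $O(d^2)$. This gives Eq. (12) and proves Result 3(b).

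### 3. Plane-wave states

For a single pair momentum, Eq. (D4) gives $K=O(d)$ and $|\Delta_+|\ge d/\sqrt2$. Assign the momenta $\mathbf k\pm\mathbf K/2$ to the particle and hole blocks, and compare with the uniform state having the same amplitudes. Let $\varepsilon=\min_n|E_n(\mathbf k)|$.

For $\varepsilon>d^{1/2}$, use

$$\operatorname{Tr}(|H|-|H_0|)=\int\frac{d\omega}{\pi}\ln\left|\frac{\det(H-i\omega)}{\det(H_0-i\omega)}\right|.$$

Differentiating the resolvents and cutoff factors shows that this quantity changes by $O(d^2K/\varepsilon^2)$ between $0$ and $\mathbf K$. The change integrates to $O(d^{5/2})$.

For $\varepsilon\le d^{1/2}$, the two eigenvalues nearest zero are $\delta\pm\mathcal R+O(d^2)$, where

$$\delta=\tfrac12\mathbf K\cdot\nabla E_n,\qquad \mathcal R=\sqrt{x^2+|\Delta_+f_n|^2}.$$

The other six eigenvalues change $\operatorname{Tr}(|H|-|H_0|)$ by $O(d^2)$. Their first-order contribution vanishes because $V$ is off-diagonal in Nambu space.

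This strip has area $O(d^{1/2})$. Since $|\delta+\mathcal R|+|\delta-\mathcal R|=2\max(|\delta|,\mathcal R)$,

$$\mathcal E(\mathbf K)-\mathcal E(0)=\frac12\int_{\rm strip}\frac{d^2k}{(2\pi)^2}\big[\min(|\delta|,\mathcal R)-\min(|\delta|,|x|)\big]+O(d^{5/2}).$$

The integrand is nonnegative. Choose an arc on which $|\delta|\ge cK$. Because $\mathcal R\ge cd$ and $K=O(d)$, the integrand is at least $c'K$ for $|x|\le c'K$ along this arc. The integral is therefore at least $c''K^2$.

By hypothesis $\mathcal E(\mathbf K)\le\mathcal E(0)$, so $K=O(d^{5/4})$. It follows that $|\delta|\ll\mathcal R$ throughout the strip, and the state is fully gapped.

The same eigenvalue estimate keeps the gap open while $\mathbf K$ and $\Delta_-$ are scaled to zero and the cutoff is removed. The Chern number is thus given by Eq. (9) at $\Delta=|\Delta_+|$. For small $g$ this equals its $\Delta\to0$ value, which proves Result 3(c).
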